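\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
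\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oM}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\GIT}{/\!\!/}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\qlog}{\cQ^{\log}_{g,\alpha}(X|D,\beta)}
\newcommand{\qlogo}{\cQ^{\log}_{0,\alpha}(X|D,\beta)}
\newcommand{\qrel}{\cQ^{\mathrm{rel}}_{0,\alpha}(X|D,\beta)}
\newcommand{\prel}{\cQ^{\mathrm{rel}}_{0,\alpha}(\PP^N|H,d)}

\begin{document}

\title{Logarithmic Quasimaps via Normalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shafi's theorems that logarithmic quasimaps form a proper Deligne--Mumford stack, with a virtual class extending that of Battistella--Nabijou. Gauss's lemma for power series identifies the stack of logarithmic maps to $[\AAA^r/\GG_m^r]$ with a normalisation. This replaces the separate arguments for representability, boundedness and the valuative criterion.
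\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Results}

We work over $\CC$. Consider a projective GIT quotient $X=W\GIT G$ as in \cite{CKM} and a simple normal crossings divisor $D=D_1+\dots+D_r$ on $X$, with each $D_i$ cut out by a given section of a line bundle on $[W/G]$. This includes all the pairs treated by Shafi \cite{Shafi}. Choose a genus $g$, a number of markings $n$, an effective degree $\beta$ and contact orders $\alpha_{i,j}\in\NN$ with $\sum_j\alpha_{i,j}=D_i\cdot\beta$. Write $\cA^r=[\AAA^r/\GG_m^r]$. We reprove the three main theorems of \cite{Shafi}.

\begin{theorem}\label{thm:proper}
The stack $\qlog$ of logarithmic quasimaps is finite over $\cQ_{g,n}(X,\beta)$. In particular it is a proper Deligne--Mumford stack.
\end{theorem}

\begin{theorem}\label{thm:virtual}
The morphism $\qlog\to\fM^{\log}_{g,\alpha}(\cA^r)$ has a perfect obstruction theory. It defines a virtual class $[\qlog]^{\vir}$ of dimension
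\[
(\dim X-3)(1-g)+n+\beta(\det\TT_{[W/G]})-D\cdot\beta .
\]
\end{theorem}

The obstruction theory is the one in \cite{Shafi}. We do not need the assumption made there that $[W/G]\to\cA^r$ is flat.

\begin{theorem}\label{thm:BN}
Suppose that $g=0$, that $X$ is a smooth projective toric variety and that $D$ is smooth and very ample. Forgetting logarithmic structures gives a finite surjection $\gamma$ onto the space of relative quasimaps of Battistella--Nabijou \cite{BN}, and
\[
\gamma_*[\qlogo]^{\vir}=[\qrel]^{\vir}.
\]
\end{theorem}

\subsection{Why Normalisation?}

The morphism in Theorem \ref{thm:proper} is a base change of the forgetful morphism
\[
\nu:\fM^{\log}_{g,\alpha}(\cA^r)\to\fM_{g,n}(\cA^r).
\]
In \cite{Shafi} the properties of $\nu$ are taken from the theory of stable logarithmic maps. Representability comes from \cite[Proposition 1.25]{GS}, properness from the proof of the stable reduction theorem \cite[Theorem 4.1]{GS}, and finiteness from the proof of \cite[Corollary 3.7]{AC}. That theory describes minimal monoids, bounds combinatorial types, and extends logarithmic structures over a discrete valuation ring whose generic fibre may already be degenerate.

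We use none of these steps. Instead we prove the following statement directly.

\begin{theorem}\label{thm:normal}
The morphism $\nu$ is the normalisation of the closure of the locus of maps from smooth curves which pull back the $i$th coordinate hyperplane to $\sum_j\alpha_{i,j}p_j$ for every $i$.
\end{theorem}

Since normalisation is finite, Theorem \ref{thm:proper} follows. The idea is that, in a family over a normal base whose general member lies in this locus, Gauss's lemma forces the local equations of the divisors to be units times monomials. These monomials \emph{are} the logarithmic map. So the family has a unique logarithmic lift, which is the universal property of normalisation. The description also suits Theorem \ref{thm:BN}, because Battistella and Nabijou define their space by taking a closure.

Apart from standard foundations we cite three things: the properness of the space of absolute quasimaps; the existence and logarithmic smoothness of $\fM^{\log}_{g,\alpha}(\cA^r)$; and the general formalism of obstruction theories for mapping stacks and of virtual pullback. Each is stated where it is used.

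\subsection{Outline}

Section \ref{sec:setup} fixes notation. Section \ref{sec:normal} proves Theorems \ref{thm:normal} and \ref{thm:proper}. Section \ref{sec:examples} gives two examples, one of which is projective space relative to a hyperplane. Theorem \ref{thm:virtual} is proved in Section \ref{sec:virtual} and Theorem \ref{thm:BN} in Section \ref{sec:BN}.

\subsection{History}

Gathmann \cite{Gathmann} defined genus-zero relative stable maps by taking a closure, and \cite{BN} adapts his construction to quasimaps. Stable logarithmic maps and their properness are due to Abramovich, Chen, Gross and Siebert \cite{Chen,AC,GS}. General targets are treated in \cite{Wise,ACMW,WiseUnique}, and the related stack of logarithmic divisors in \cite{MW}. Once $\nu$ is known to be finite, Theorem \ref{thm:normal} follows from logarithmic smoothness, so we claim no novelty for its statement. Our contribution is the direct proof, which reverses this implication.

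Two ideas in that proof come from Holmes. For a complete regular base, the nodal case of Lemma \ref{lem:gauss} is \cite[Theorem 4.1]{HolmesNeron}, whose proof also uses Laurent expansions. We need normal bases and give a self-contained argument. (The smooth case is a form of the Ramanujam--Samuel theorem.) The characterisation of a moduli stack by normal, generically nondegenerate test families is modelled on \cite{HolmesDR}.

Obstruction theories over the stack of ordinary maps to $\cA^r$ appear in \cite{AMW,BNR}, and a remark in \cite{Shafi} suggests using one for quasimaps. Our proof of perfectness uses generic exactness, as do \cite[Theorem 4.5.2]{CKM} and \cite{Shafi}. Comparing virtual classes through a birational morphism over the universal target is the method of \cite{AMW,AW}.

\section{Quasimaps and the universal target}\label{sec:setup}

Let $\fM_{g,n}$ be the stack of prestable curves. For an algebraic stack $\fY$ of finite type with affine diagonal, the stack $\fM_{g,n}(\fY)$ of maps from prestable curves to $\fY$ is algebraic and locally of finite type \cite{HR}. Finite morphisms are representable by definition.

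The hypotheses of \cite{CKM} are as follows. The affine variety $W$ has l.c.i.\ singularities and $G$ is reductive. For the chosen character, $W^s=W^{ss}$ is smooth and $G$ acts freely on it. Thus $X$ is a smooth open substack of $\fX=[W/G]$. Stable quasimaps of degree $\beta$ form an open substack
\[
\cQ=\cQ_{g,n}(X,\beta)\subset\fM_{g,n}(\fX),
\]
which is a proper Deligne--Mumford stack \cite[Theorem 4.1.2]{CKM}. (If $X$ is not projective, read ``proper over $\Spec\CC[W]^G$'' here and in Theorem \ref{thm:proper}.) A quasimap sends its source into $X$ away from finitely many basepoints, none of which is a node or a marking.

A morphism to $\cA^r$ consists of $r$ line bundles, each with a section. The given pairs on $\fX$ therefore define morphisms
\[
\delta:\fX\to\cA^r,\qquad \mu:\cQ\to\fA:=\fM_{g,n}(\cA^r).
\]
In \cite{Shafi} these pairs are restricted from $[V/G]$, for a representation $V$ containing $W$. The number $D_i\cdot\beta$ is the value of $\beta$ on the $i$th line bundle. Since $D$ has simple normal crossings, $\delta|_X$ is smooth, with relative cotangent bundle $\Omega_X(\log D)$.

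We write objects of $\fA$ as $(C,p_j,L_i,s_i)$.

\begin{definition}
Let $\fU\subset\fA$ be the substack where $C$ is smooth and the zero scheme of each $s_i$ is $\sum_j\alpha_{i,j}p_j$. Let $\fZ$ be its closure, with the reduced structure, and let $\fN\to\fZ$ be the normalisation.
\end{definition}

The substack $\fU$ is locally closed. Indeed it is an open condition that $C$ be smooth and that no $s_i$ vanish on a whole fibre, and equality of relative effective divisors is then a closed condition. Moreover $\fU$ is isomorphic to the stack of smooth marked curves, so it is smooth and irreducible of dimension $3g-3+n$. Normalisation commutes with smooth base change, and it is finite for varieties. Hence $\fN\to\fZ$ is finite, and it is an isomorphism over the dense open substack $\fU$.

\section{The moduli space as a normalisation}\label{sec:normal}

\subsection{Logarithmic maps to the universal target}

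All logarithmic structures are fine and saturated, and $\oM=M/\cO^*$. The \emph{trivial locus} of a logarithmic stack is the open substack where $\oM$ is trivial. We recall three facts.

\begin{enumerate}
\item[(L1)] With the logarithmic structure of its boundary, $\fM_{g,n}$ represents logarithmic curves over logarithmic schemes \cite{FKato}, \cite[Appendix A]{GS}. Let $C\to S$ be such a curve, let $q$ be a geometric point over $s$, and put $P=\oM_{S,s}$. If $q$ is smooth and unmarked, then $\oM_{C,q}=P$. At a marking, $\oM_{C,q}$ is freely generated over $P$ by a local equation $x$ of the marking. At a node, $C$ has an \'etale local equation $xy=t$ with $t$ coming from $P$, and $\oM_{C,q}$ is generated over $P$ by $x$ and $y$ subject to this relation.

\item[(L2)] A logarithmic morphism $C\to\cA^r$ is a tuple of sections $\varphi_1,\dots,\varphi_r\in\Gamma(C,\oM_C)$ \cite[Proposition 5.17]{Olsson}. The line bundle and section $(\cO(\varphi),s_\varphi)$ underlying $\varphi$ are locally $\cO_C$ and the image of a lift of $\varphi$ to $M_C$. The contact order of $\varphi$ at a marking is the exponent of $x$. It is locally constant on the base.

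\item[(L3)] Over logarithmic schemes, maps from logarithmic curves to $\cA^r$ with contact orders $\alpha$ are represented by a logarithmic algebraic stack $\fL=\fM^{\log}_{g,\alpha}(\cA^r)$, locally of finite type and logarithmically smooth \cite[Proposition 1.6.1 and Section 3]{AW}.
\end{enumerate}

Logarithmic smoothness in (L3) is a formal consequence of (L1) and (L2), because $\oM_C$ is unchanged by strict nilpotent thickenings. It implies that $\fL$ is smooth-locally a toric variety \cite[Theorem 3.5]{KKato}. So $\fL$ is normal and its trivial locus is dense.

\begin{definition}[\cite{Shafi}]\label{def:qlog}
The stack of \emph{logarithmic quasimaps} is given by the cartesian square of algebraic stacks
\[
\begin{tikzcd}
\qlog \arrow[r] \arrow[d] & \fL \arrow[d,"\nu"]\\
\cQ \arrow[r,"\mu"] & \fA .
\end{tikzcd}
\]
\end{definition}

\begin{lemma}\label{lem:trivial}
The trivial locus of $\fL$ has the same points as $\nu^{-1}(\fU)$.
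\end{lemma}

\begin{proof}
Over a point with trivial logarithmic structure, the curve is smooth and $s_i$ cuts out $\sum_j\alpha_{i,j}p_j$. Conversely, take a geometric point of $\fL$ over $\fU$, with characteristic monoid $P$. The curve is smooth, so it is pulled back from the trivial logarithmic point, and $\Gamma(C,\oM_C)=P\times\NN^n$. The $P$-component of $\varphi_i$ is trivial, since otherwise $s_i$ would vanish identically. So the map is also pulled back from the trivial logarithmic point.
\end{proof}

\subsection{Gauss's lemma at a node}

Let $R$ be the henselian local ring of a normal variety at a closed point, and let $K$ be its fraction field. Let $B$ be the henselisation, at the origin of the closed fibre, of
\[
\text{(a)}\quad R[x]\qquad\text{or}\qquad\text{(b)}\quad R[x,y]/(xy-t),\quad 0\neq t\in\fm_R .
\]
In case (a) a \emph{monomial} is an expression $ax^m$ with $0\ne a\in R$ and $m=0$. In case (b) it is an expression $ax^m$ with $0\ne a\in R$, $m\in\ZZ$ and $t^ma\in R$. For $m<0$ this denotes $(t^ma)y^{-m}\in B$.

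\begin{lemma}\label{lem:gauss}
If $f\in B$ is invertible in $B\otimes_RK$, then $f$ is a unit of $B$ times a monomial $ax^m$. The exponent $m$ and the ideal $aR$ are unique.
\end{lemma}

\begin{proof}
We treat (b). For (a), omit the negative powers of $x$ and the conditions involving $t$, and use $B/(x)=R$ in Step 3.

Choose $h\in B$ with $fh=c\in R\setminus\{0\}$. The completion $(A,\fm)$ of $R$ is a normal domain, and all its ideals are closed. Substituting $y=t/x$ identifies $\widehat B=A[[x,y]]/(xy-t)$ with the ring of series
\[
f=\sum_{k\in\ZZ}f_kx^k\qquad\text{such that } f_k\in A\text{ and }t^kf_k\in A\text{ for all }k.
\]
The coefficients of a product are the convergent sums $\sum_kf_kh_{l-k}$. A series is a unit exactly when its constant term is a unit.

\emph{Step 1. For all $k$ and $l$ we have}
\begin{equation}\label{eq:gauss}
f_kh_l\in cA\qquad\text{and}\qquad t^{k+l}f_kh_l\in cA .
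\end{equation}
Exchanging $x$ and $y$ exchanges the two assertions, so we prove the first. Suppose that $b=f_kh_l/c$ is not in $A$. Then $b$ is not integral over $A$, so $(\fm,b^{-1})$ is a proper ideal of $A[b^{-1}]$. Localise at a maximal ideal containing it, and dominate the result by a discrete valuation ring \cite[Tag 00PH]{Stacks}. We obtain a discrete valuation $v$ with $v(A)\geq0$, $v(\fm)>0$ and $v(b)<0$.

As $v(t)>0$, we have $v(f_i)\to\infty$ for $i\to-\infty$. So there is a least index $i$ at which $v(f_i)$ is minimal, and likewise a least index $j$ at which $v(h_j)$ is minimal. In the coefficient of $x^{i+j}$ in $fh$, the term $f_ih_j$ has strictly smaller valuation than every other term. This coefficient therefore has valuation $v(f_ih_j)$. Being nonzero, it equals $c$. Hence $v(c)=v(f_ih_j)\le v(f_kh_l)$, contradicting $v(b)<0$.

\emph{Step 2. Factorisation in $\widehat B$.} We have $\sum_kf_kh_{-k}=c$, and every term lies in $cA$. The terms cannot all lie in $c\fm$, so some $f_mh_{-m}$ generates $cA$. Taking $l=-m$ in \eqref{eq:gauss} gives
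\[
f_k/f_m\in A\qquad\text{and}\qquad t^{k-m}f_k/f_m\in A\qquad\text{for all }k.
\]
So $w=\sum_k(f_k/f_m)x^{k-m}$ belongs to $\widehat B$. It has constant term $1$, so it is a unit, and $f=wf_mx^m$.

\emph{Step 3. Descent to $B$.} By symmetry assume $m\geq0$. Since $\widehat B$ is faithfully flat over $B$, the element $f/x^m=wf_m$ lies in $B$. Let $a\in R$ be the first coordinate of its image in $B/(x-y)=R\oplus Rx$. Then $a$ is $f_m$ times the first coordinate of $w$ in $A\oplus Ax$, which is a unit. Hence $f$ and $ax^m$ generate the same ideal of $\widehat B$, and so the same ideal of $B$.

Finally, if $ax^m=w'a'x^{m'}$ with $w'$ a unit, then $w'$ is the series $(a/a')x^{m-m'}$. Its constant term is a unit, so $m=m'$ and $aR=a'R$.
\end{proof}

\subsection{Lifting over a normal base}

Call a morphism $\xi:S\to\fA$ \emph{nondegenerate} if $S$ is a normal algebraic stack, locally of finite type, and $U=\xi^{-1}(\fU)$ is dense in $S$. In that case $U$ is open.

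\begin{proposition}\label{prop:lift}
A nondegenerate morphism $\xi:S\to\fA$ has a lift to the algebraic stack underlying $\fL$, unique up to unique isomorphism.
\end{proposition}

\begin{proof}
By descent we may assume that $S$ is a scheme. The stacks $\fL$ and $\fA$ are locally of finite type. So lifts, isomorphisms of lifts, and equalities of isomorphisms spread out from the henselisation at a closed point to an \'etale neighbourhood. By descent again, it is enough to prove the assertion over $S=\Spec R$, with $R$ as in Lemma \ref{lem:gauss}. Let $(C,p_j,L_i,s_i)$ be the family over $S$.

\emph{Step 1. The logarithmic structure on the base.} Put
\[
P=\{a\in R: a\text{ is invertible on }U\}/R^* .
\]
Let $e$ be the number of prime divisors of $S$ contained in $S\setminus U$. Since $R$ is normal, taking divisors identifies $P$ with the intersection of $\NN^e$ and a subgroup of $\ZZ^e$. Thus $P$ is fine and saturated, by Gordan's lemma, and $P^{\mathrm{gp}}$ is free. We can therefore choose representatives multiplicatively, obtaining a chart $P\to R$. The associated logarithmic structure $M$ is trivial on $U$, and $\Gamma(S,M)=P\times R^*$ maps bijectively to the set of elements of $R$ invertible on $U$.

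Any logarithmic structure $M'$ on $S$ that is trivial on $U$ has exactly one morphism to $M$. Indeed $S$ is strictly henselian, so $M'$ has a global chart $P'\to R$, and this chart factors uniquely through $\Gamma(S,M)$. Consequently a morphism from $S$ to a logarithmic stack which sends $U$ into the trivial locus underlies exactly one logarithmic morphism from $(S,M)$.

Applied to $\fM_{g,n}$, this shows that $C$ is a logarithmic curve over $(S,M)$ in a unique way. By Lemma \ref{lem:trivial} it also applies to every lift of $\xi$ to $\fL$. So, by (L2) and (L3), a lift is the same as a tuple of sections $\varphi_i\in\Gamma(C,\oM_C)$ with isomorphisms $(\cO(\varphi_i),s_{\varphi_i})\cong(L_i,s_i)$. The contact orders are then automatically $\alpha$, as one sees over $U$. The scheme $C$ is integral and $s_i\neq0$, so such an isomorphism is unique, and it exists exactly when $s_{\varphi_i}$ and $s_i$ have the same zero scheme.

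\emph{Step 2. The sections $\varphi_i$.} Fix $i$. Let $\cF\subset\oM_C$ be the \'etale subsheaf of those $\varphi$ for which $s_\varphi$ and $s_i$ have the same zero scheme. We must show that $\Gamma(C,\cF)$ has exactly one element.

Let $q$ be a closed point of the closed fibre $C_0$, let $B=\cO^h_{C,q}$, and let $f\in B$ be a local equation for $s_i$. Suppose first that $q$ is unmarked. Then $f$ is invertible over $U$. By Lemma \ref{lem:gauss} it is a unit times a monomial $ax^m$, unique up to $R^*$. The element $a$ is invertible on $U$, because $f$ and $x^m$ are invertible over $U$ and $B$ is faithfully flat over $R$. By (L1), $\oM_{C,q}$ consists precisely of the monomials with such a coefficient, modulo $R^*$. So $\cF_q$ has exactly one element.

Suppose next that $q$ lies on $p_j=\{x=0\}$. The image of $f$ in the free $R$-module $B/(x^{\alpha_{i,j}})$ vanishes over $U$, so it is zero. The quotient $f/x^{\alpha_{i,j}}$ is invertible over $U$. Case (a) of Lemma \ref{lem:gauss} now shows that $\cF_q$ consists of a single element $ax^{\alpha_{i,j}}$.

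It follows that $\cF|_{C_0}$ is the one-point sheaf, since closed points detect isomorphisms of \'etale sheaves on a scheme of finite type over $\CC$. As $C$ is proper over a henselian local ring, $\Gamma(C,\cF)=\Gamma(C_0,\cF|_{C_0})$ by proper base change for sheaves of sets \cite[Expos\'e XII, 5.1 and 5.5]{SGA4}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
A nondegenerate morphism $S\to\fA$ also lifts uniquely to $\fN$. Indeed it factors through $\fZ$, since $S$ is reduced and $U$ is dense. The morphism $S\times_{\fZ}\fN\to S$ is finite and is an isomorphism over $U$, so it has a unique section by normality of $S$.

Now $\fN\to\fA$ is itself nondegenerate, and so is $\fL\to\fA$, by (L3) and Lemma \ref{lem:trivial}. Both are final among nondegenerate morphisms. Hence $\fL\cong\fN$ over $\fA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
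By Theorem \ref{thm:normal} the morphism $\nu$ is finite. So is its base change $\qlog\to\cQ$, and $\cQ$ is a proper Deligne--Mumford stack.
\end{proof}

\begin{remark}
The same proof applies with $\cQ$ replaced by a space of $\epsilon$-stable quasimaps, or by the space of stable maps to any projective simple normal crossings pair.
\end{remark}

\section{Examples}\label{sec:examples}

The first example shows how the monomials record the usual tropical data. The second is used in Section \ref{sec:BN}. In both we take $g=0$ and $r=1$.

\begin{example}
Let $S=\Spec\CC[\tau]$ and let $z$ be a coordinate on $\PP^1$. Let $C$ be the blow-up of $\PP^1\times S$ along the ideals $(z,\tau^3)$ and $(z-1,\tau^2)$, marked at $p=\{z=\infty\}$. Let $Y$ be the strict transform of the fibre $\tau=0$. The divisor $5p+6Y$ is Cartier, with equations $\tau^6z^{-2}$ and $\tau^6(z-1)^{-3}$ at the two nodes. It defines a nondegenerate family with $\alpha=(5)$. The piecewise linear function of its lift has value $6$ at the vertex of $Y$, and falls to $0$ with slopes $-2$ and $-3$ along edges of lengths $3$ and $2$.
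\end{example}

\begin{example}\label{ex:PN}
Let $\cP=\cQ_{0,n}(\PP^N,d)$, let $H=\{z_0=0\}$ and suppose $\sum_j\alpha_j=d$. Write $\rho:\cP\to\fA$ for the morphism $\mu$ in this case. It sends $(C,p_j,L,u_0,\dots,u_N)$ to $(C,p_j,L,u_0)$. The bundle $L$ has non-negative degree on each component of $C$, so $H^1(C,L)=0$. Let $\cL$ be the universal line bundle and $\pi$ the projection from the universal curve. Then $\cP$ is open in the vector bundle $(\pi_*\cL)^{\oplus N}$ over the open substack of $\fA$ where $H^1$ vanishes. In particular $\rho$ is smooth, and so $\rho^{-1}(\fZ)$ is the reduced closure of $\rho^{-1}(\fU)$.

A quasimap in $\rho^{-1}(\fU)$ has no basepoints, because $u_0$ vanishes only at markings. So $\rho^{-1}(\fU)$ is the locus of maps $\PP^1\to\PP^N$ which pull back $H$ to $\sum_j\alpha_jp_j$. This is the \emph{nice locus} of \cite[Section 2.3]{BN}, whose closure is by definition the space of relative quasimaps. Therefore
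\begin{equation}\label{eq:PN}
\prel=\rho^{-1}(\fZ)\qquad\text{and}\qquad[\prel]=\rho^*[\fZ].
\end{equation}
By Theorem \ref{thm:normal}, its normalisation is $\cQ^{\log}_{0,\alpha}(\PP^N|H,d)$.
\end{example}

\section{The virtual fundamental class}\label{sec:virtual}

We construct an obstruction theory for $\mu$, which involves no logarithmic structures, and pull it back along $\nu$. All functors on complexes are derived.

\subsection{Obstruction theories for mapping stacks}

Recall that a morphism from a complex to a cotangent complex is an \emph{obstruction theory} if its cone has cohomology only in degrees $\le-2$. Let $h:\fY\to\fY'$ be a morphism of stacks of finite type with affine diagonal. Let $\pi:\cC\to\fM_{g,n}(\fY)$ and $u:\cC\to\fY$ be the universal curve and map, and let $\cC'$ be the universal curve for $\fY'$. By flat base change, $\LL_{\cC/\cC'}=\pi^*\LL_{\fM_{g,n}(\fY)/\fM_{g,n}(\fY')}$. Applying $\pi_*(-\otimes\omega_\pi[1])$ and the trace map to $u^*\LL_h\to\LL_{\cC/\cC'}$ gives
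\[
\phi_h:E_h=\pi_*(u^*\LL_h\otimes\omega_\pi[1])\longrightarrow\LL_{\fM_{g,n}(\fY)/\fM_{g,n}(\fY')}.
\]
We use two standard properties of this construction.

\begin{enumerate}
\item[(O1)] For composable $h$ and $h'$, the maps $\phi$ form a morphism from the triangle $E_{h'}\to E_{h'h}\to E_h$ to the transitivity triangle of the three mapping stacks. Here $E_{h'}$ is pulled back to $\fM_{g,n}(\fY)$. This is the functoriality of transitivity triangles; see \cite[Appendix A]{CJW}.
\item[(O2)] The map $\phi_h$ is an obstruction theory. For $\fY'=\Spec\CC$ this is the main theorem of \cite{Webb}. The general case follows from that one by (O1) and the five lemma.
\end{enumerate}

\subsection{Perfectness}

\begin{proposition}\label{prop:perfect}
On $\cQ$, the complex $E_\delta$ is perfect of amplitude $[-1,0]$. Its rank is
\[
(1-g)\dim X+\beta(\det\TT_{\fX})-D\cdot\beta .
\]
\end{proposition}

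\begin{proof}
Since $W$ is l.c.i., $\LL_\fX$ is perfect of amplitude $[-1,1]$. Since $\cA^r$ is smooth, $\LL_{\cA^r}$ is perfect of amplitude $[0,1]$. So $\LL_\delta$ and its dual $\TT_\delta$ are perfect of amplitude $[-1,1]$. The complex $\pi_*u^*\TT_\delta$ is perfect, commutes with base change, and is dual to $E_\delta$. It is therefore enough to show, for a single quasimap $u:C\to\fX$, that $F=u^*\TT_\delta$ has hypercohomology only in degrees $0$ and $1$.

Locally $F$ is a complex of vector bundles $F^{-1}\to F^0\to F^1$. Away from the basepoints it is the vector bundle $u^*T_X(-\log D)$, so $\cH^{-1}(F)$ and $\cH^1(F)$ have finite support. The first is locally a subsheaf of a vector bundle on a reduced curve, so it vanishes. The second has no higher cohomology. The spectral sequence $H^p(C,\cH^q(F))\Rightarrow\mathbb{H}^{p+q}(C,F)$ gives the claim.

The rank follows from Riemann--Roch, because $F$ has rank $\dim X$ and $\det\TT_{\cA^r}$ is the product of the $r$ tautological line bundles.
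\end{proof}

Thus $\phi_\delta$ is a perfect obstruction theory for $\mu$. As $\cQ$ is Deligne--Mumford, it defines a virtual pullback
\[
\mu^!:A_*(\fY)\to A_*(\cQ\times_\fA\fY)
\]
for stacks $\fY$ of finite type over $\fA$ \cite{Manolache}. Whenever we take Chow groups, we replace $\fA$ by a quasi-compact open substack containing the images of the quasimap spaces concerned.

\begin{proof}[Proof of Theorem \ref{thm:virtual}]
A perfect obstruction theory pulls back to one under any base change \cite[Section 7]{BF}. So $\phi_\delta$ induces a perfect obstruction theory for $\qlog\to\fL$. The stack $\fL\cong\fN$ is irreducible of dimension $3g-3+n$, and the virtual class is
\[
[\qlog]^{\vir}=\mu^![\fL].
\]
Proposition \ref{prop:perfect} gives its dimension.
\end{proof}

\begin{remark}
The logarithmic cotangent complex of $\fX$ used in \cite{Shafi} is $\LL_\delta$. The obstruction theory there is induced by the map from $u^*\LL_\delta$ to the relative cotangent complex of the universal curves over $\qlog$ and $\fL$. This map factors through the corresponding one for $\cQ$ and $\fA$, so the two constructions agree.
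\end{remark}

\begin{corollary}\label{cor:push}
In any genus, the forgetful morphism factors through a finite surjection $\gamma:\qlog\to\mu^{-1}(\fZ)$, and $\gamma_*[\qlog]^{\vir}=\mu^![\fZ]$.
\end{corollary}

\begin{proof}
The morphism $\fL\to\fZ$ is finite and birational, so it is surjective and pushes $[\fL]$ forward to $[\fZ]$. Virtual pullback commutes with projective pushforward, and in particular with finite pushforward \cite[Theorem 4.1]{Manolache}.
\end{proof}

\section{Agreement with the Battistella--Nabijou class}\label{sec:BN}

Take $g=0$ and $(X,D)$ as in Theorem \ref{thm:BN}, with the presentation of $X$ given by its fan. Choose a basis of $H^0(X,\cO(D))$ whose first element cuts out $D$. Written in Cox coordinates, the basis defines a morphism $j$ such that $\delta$ is the composite
\[
\fX\xrightarrow{\ j\ }[\AAA^{N+1}/\GG_m]\xrightarrow{\ z_0\ }\cA^1 .
\]
Put $d=D\cdot\beta$. In the notation of Example \ref{ex:PN}, $j$ induces a morphism $k:\cQ\to\cP$ with $\mu=\rho\circ k$. The definitions of \cite[Sections 2.3 and 2.4]{BN} are
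\[
\qrel=k^{-1}\big(\prel\big),\qquad[\qrel]^{\vir}=k^![\prel].
\]
Here $k^!$ is the virtual pullback for the cone of the map between the usual obstruction theories of $\cP$ and $\cQ$ over $\fM_{0,n}$. By (O1), this cone is $E_j$.

\begin{proof}[Proof of Theorem \ref{thm:BN}]
By \eqref{eq:PN} we have $\qrel=\mu^{-1}(\fZ)$, so Corollary \ref{cor:push} provides $\gamma$.

The morphism $\rho$ is smooth, and its obstruction theory $E_{z_0}$ is the vector bundle dual to $(\pi_*\cL)^{\oplus N}$. Hence $\rho^!=\rho^*$. By (O1), the triangle $k^*E_{z_0}\to E_\delta\to E_j$ is compatible with the cotangent complexes of $\rho$, $\mu$ and $k$. It also shows that $E_j$ is perfect of amplitude $[-1,0]$. Virtual pullbacks compose for such a compatible triple \cite[Theorem 4.8]{Manolache}, so $\mu^!=k^!\rho^*$. Corollary \ref{cor:push} and \eqref{eq:PN} now give
\[
\gamma_*[\qlogo]^{\vir}=\mu^![\fZ]=k^!\rho^*[\fZ]=[\qrel]^{\vir}.\qedhere
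\]
\end{proof}

Evaluation classes and $\psi$-classes on both spaces are pulled back from $\cQ$. By the projection formula, the two theories therefore have the same invariants.

\end{document}
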